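# Third-Order Pseudo-Phase Transitions Are Not Universal: Exact Results for the Ising and Baxter–Wu Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Third-order transitions have been reported in finite Ising and Baxter–Wu lattices and taken as a sign that such transitions are universal. We determine all third-order transitions of both spin-1/2 models in the thermodynamic limit. The Ising model has exactly one independent and one dependent transition. The Baxter–Wu model has none, and its entropy is analytic even at the critical energy. At non-critical energies, every derivative of the exact finite-size entropy, with or without Bézier smoothing, converges at rate $L^{-2}$. Hence both Ising signals occur on every large lattice, whereas the Baxter–Wu signals cannot persist away from the critical point.

**Keywords:** pseudo-phase transitions, Baxter–Wu model, microcanonical inflection-point analysis, exact solutions

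## 1. Introduction

A finite system has no thermodynamic singularities, but its entropy still carries signals of cooperative change. Qi and Bachmann [1] classified these signals through the extrema of the entropy derivatives. Besides transitions of first and second order, their scheme contains independent and dependent transitions of higher order.

The Ising model is the standard example. From exact densities of states, Sitarachu and Bachmann [2] obtained numerical evidence that two third-order transitions survive in the infinite lattice. Wang et al. [3] related the criterion to energy cumulants by a saddle-point argument. They evaluated it on Onsager's solution and found the temperatures $2.229$ and $2.567$. Similar signals have been reported for Potts models [4].

For the Baxter–Wu (BW) model, Behringer and Pleimling [5] found a convex dip in the finite-size entropy and described it by a scaling theory. Liu, Wang, Sun and Wang [6] then detected third-order signals inside this dip by Wang–Landau sampling, on spin-1/2 lattices of side up to 90. Because both models showed such signals, they suggested that higher-order transitions are universal. These data do not decide whether the BW signals remain separate transitions as the lattice grows.

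In this article we prove that they do not. For the Ising model, the locations are already known [2, 3], and we prove the exact number of transitions and their finite-size convergence. The published exact solutions are taken as input, and no simulation is used. Section 2 introduces the models and the method. Section 3 states and proves the results, and Section 4 concludes.

## 2. The models, exact solutions and method of analysis

### 2.1. Ising model and Baxter–Wu model

We place $N=L^2$ spins $\sigma_i=\pm1$ on an $L\times L$ torus and set $J=k_B=1$. The energies are
$$E=-\sum_{\langle ij\rangle}\sigma_i\sigma_j\quad\text{(Ising, square lattice)},\qquad E=-\sum_{\langle ijk\rangle}\sigma_i\sigma_j\sigma_k\quad\text{(BW, triangular lattice)}.$$
The second sum runs over elementary triangles, and $L$ is a multiple of 3 for the BW model. In both models the number of unsatisfied terms is even, so the energy takes values $E_n=-2N+4n$. We write $g(E)$ for the density of states and $Z_L(\beta)$ for the partition function.

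### 2.2. Exact free energies

Let $f(\beta)=\lim N^{-1}\ln Z_L$, $t=\sinh2\beta$ and $C=\coth2\beta$. In both models the critical point $\beta_c$ is given by $t=1$, and the critical energy per site is $e_c=-\sqrt2$.

For the Ising model put $\kappa=\min(t^2,t^{-2})$. Onsager's solution [7] gives
$$f'=C\Big[1\mp(1-\kappa)\sum_{j\ge0}a_j\kappa^{2j}\Big],\qquad a_j=16^{-j}\binom{2j}{j}^2,\tag{1}$$
with the upper sign for $\beta<\beta_c$. By Wallis' formula, $(j+\frac14)a_j$ increases to $1/\pi$.

The solution of Baxter and Wu [8], whose analytic structure was studied by Joyce [9], is
$$f=\tfrac12\ln(6yt),\qquad (y-1)^3(1+3y)(1+t^2)\,t=2(1-t)^4y^3,\qquad y\ge1.\tag{2}$$

### 2.3. Microcanonical inflection-point analysis

The entropy per site is $s(e)=\inf_\beta[f(\beta)+\beta e]$. We consider positive temperatures, that is, $-2<e<0$. At $e=-f'(\beta)$,
$$s'=\beta,\qquad \gamma:=s''=-\frac1{f''},\qquad \delta:=s'''=-\frac{f'''}{(f'')^3}.\tag{3}$$
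A positive local minimum of $\delta$ is an *independent* third-order transition, and a negative local maximum is a *dependent* one [1]. Thus the third-order transitions are exactly the nonzero local minima of $|\delta|$.

For a finite lattice let $S_n=\ln\max\{g(E_n),1\}$ and $\Delta S_n=S_{n+1}-S_n$. Following the smoothing used in [6], we also consider the Bézier curve
$$s_L(e)=\frac1N\sum_{n=0}^N\binom Nn p^n(1-p)^{N-n}S_n,\qquad p=\frac{e+2}4.$$
The finite-size transitions are defined in the same way from $\delta_L=s_L'''$.

## 3. Results

**Theorem 1 (infinite lattice).**

(a) *The Ising model has exactly two third-order transitions, an independent one at $e_{\rm in}<e_c$ and a dependent one at $e_{\rm d}>e_c$. Every stationary point of $\delta$ is nondegenerate.*

(b) *The BW entropy is real-analytic on $(-2,0)$, including $e_c$. At every stationary point of $\delta$ we have $\delta\delta''<0$. Hence the model has no third-order transition.*

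**Theorem 2 (finite lattices).** *In either model, let $I\subset(-2,0)\setminus\{e_c\}$ be compact and let $k\ge1$. Uniformly for $E_n/N$ and $e$ in $I$,*
$$\frac{N^{k-1}}{4^k}\Delta^kS_n=s^{(k)}(E_n/N)+O(L^{-2}),\qquad s_L^{(k)}(e)=s^{(k)}(e)+O(L^{-2}).\tag{4}$$
*Consequently, for all large $L$:*

(a) *If $e_{\rm in}$ and $e_{\rm d}$ are interior to $I$, the Ising lattice has exactly one transition of each type in $I$. Their energies and temperatures differ from the limiting values by $O(L^{-2})$.*

(b) *The BW lattice has no third-order transition in $I$, and no backbending there, that is, $s_L''<0$.*

Decimals in the proofs are roundings of explicit numbers.

### 3.1. Ising model

We have $d\kappa/d\beta=4C\kappa$ for $\beta<\beta_c$ and $d\kappa/d\beta=-4C\kappa$ for $\beta>\beta_c$. Differentiating (1) gives $f''=2c(\kappa)$, where $c=\sum c_n\kappa^n$ and, for $j\ge1$,
$$\begin{aligned}
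\beta<\beta_c:&\quad c_0=1,\quad c_{2j-1}=\frac{6j-1}{2j-1}a_j,\quad c_{2j}=a_j;\\
\beta>\beta_c:&\quad c_0=c_1=0,\quad c_{2j}=\frac{3j-1}{j}a_{j-1},\quad c_{2j+1}=a_j.
\end{aligned}$$
In this subsection, primes on functions of $\kappa$ denote $\kappa$-derivatives.

**Disordered phase.** Here $f'''>0$, so $\delta<0$. Define
$$B=\kappa(1+\kappa)c',\qquad H=\kappa(1+\kappa)B'-(\tfrac12+\kappa)B,\qquad G=(1-\kappa)(3B^2-cH).$$
Then
$$\frac{d|\delta|}{d\beta}=-\frac{3(f''')^2-f''f''''}{(f'')^4}=-\frac{64C^2\,G}{(1-\kappa)(1+\kappa)^2(f'')^4}.\tag{5}$$
We count the zeros of $G$ through the signs of its Taylor coefficients $G_n$.

The coefficients of $B$ are $b_n=nc_n+(n-1)c_{n-1}$. Their differences $d_n=b_n-b_{n-1}$ are positive:
$$d_1=\frac54,\qquad d_{2j}=\frac{a_{j-1}}{2j},\qquad d_{2j+1}=\frac{(10j+9)a_j}{(2j+2)^2}\qquad(j\ge1).$$
Since $b_{2j}=(8j-1)a_j$, the sequence $b_n$ increases to $8/\pi$. The coefficients of $H$ are $H_n=(n-\frac12)b_n+(n-2)b_{n-1}$. Their differences satisfy
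$$R_n:=H_n-H_{n-1}=(n-\tfrac12)b_n-\tfrac12b_{n-1}-(n-3)b_{n-2}\ge2b_n\qquad(n\ge3).$$
Finally, $G_n=3\sum_i b_{n-i}d_i-\sum_i c_{n-i}R_i$ and $G_0=0$. Table 1 lists the first values.

*Table 1. Coefficients in the disordered Ising phase.*

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $c_n$ | 1.2500 | 0.2500 | 0.5156 | 0.1406 | 0.3320 | 0.0977 | 0.2457 |
| $b_n$ | 1.2500 | 1.7500 | 2.0469 | 2.1094 | 2.2227 | 2.2461 | 2.3056 |
| $R_n$ | 0.6250 | 2.0000 | 4.2422 | 4.6094 | 4.8535 | 4.9141 | 4.9727 |
| $G_n$ | −0.625 | 1.906 | 1.539 | 0.680 | −0.021 | −0.734 | −1.325 |

The table and $R_n\ge2b_n$ give $R_i>4.6$ for all $i\ge4$. Therefore
$$G_n\le3b_{n-1}^2-\ell_n,\qquad \ell_n=\sum_i c_{n-i}\min(R_i,4.6),$$
and $\ell_n$ increases to infinity. Direct evaluation gives
$$\ell_8>16.2>3b_8^2,\qquad \ell_{10}>17.8>3b_{14}^2,\qquad \ell_{16}>20>3(8/\pi)^2.$$
These cover $n=8,9$, then $10\le n\le15$, then $n\ge16$. So $G_n<0$ for all $n\ge5$, and $G_n\to-\infty$.

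The coefficients thus change sign exactly twice. By Descartes' rule for power series [10], $G$ has at most two zeros in $(0,1)$, counted with multiplicity. It is negative near both endpoints. Moreover $G_n\ge-\frac54H_n>-6.4n$, so
$$G(2/5)>0.16-6.4\sum_{n\ge8}n(2/5)^n>0.$$
Hence $G$ has exactly two zeros, both simple. By (5), $|\delta|$ has one maximum followed by one minimum. The minimum is the unique dependent transition.

**Ordered phase.** Put $\hat c=c/\kappa^2$ and $\varphi=(1-\kappa^2)c'/\kappa$. Then
$$\delta=\frac{\varphi}{\kappa^4(1-\kappa)\sqrt{1+\kappa}\;\hat c^{\,3}}>0,\qquad \varphi=4+\frac34\kappa-\sum_{m\ge2}\lambda_m\kappa^m,$$
where $\lambda_{2j}=(5j-2)a_{j-1}/(2j^2)$ for $j\ge1$ and $\lambda_{2j-1}=a_j/(2j-1)$ for $j\ge2$. So $\varphi$ is concave, with $\varphi(1)=8/\pi$. Wallis' bound gives $m(m-1)\lambda_m\le10/\pi$ for even $m$ and $\le2/\pi$ for odd $m$. Hence $(1-\kappa^2)|\varphi''|\le12/\pi$.

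The logarithmic derivative of $\delta$ has two useful forms:
$$(\ln\delta)'=\frac1{1-\kappa}-\frac4\kappa-\frac1{2(1+\kappa)}+\frac{\varphi'}\varphi-\frac{3\hat c'}{\hat c}=\frac{\varphi}{\kappa(1-\kappa^2)}\Big(W-\frac3{\hat c}\Big),\tag{6}$$
$$W=\frac{4+\kappa-\kappa^2}{2\varphi}+\frac{\kappa(1-\kappa^2)\varphi'}{\varphi^2}.$$
We have $\varphi'/\varphi<0.3$ everywhere, and $\varphi'<0$ for $\kappa\ge\frac14$. The first form in (6) is therefore negative for $\kappa\le\frac45$.

For $\kappa\ge\frac45$ we have $\varphi\le3.6$ and $-\varphi'\ge3\kappa-\frac34+\kappa^3$. Concavity gives $(1-\kappa)|\varphi'|\le\varphi-8/\pi<0.3\varphi$. Hence
$$\begin{aligned}
\varphi^2W'&=\Big(1+\frac\kappa2+\frac{5\kappa^2}2\Big)|\varphi'|-\Big(\kappa-\frac12\Big)\varphi-\kappa(1-\kappa^2)\Big(|\varphi''|+\frac{2\varphi'^2}\varphi\Big)\\
&\ge(1-0.7\kappa+2.5\kappa^2)\Big(3\kappa-\frac34+\kappa^3\Big)-3.6\Big(\kappa-\frac12\Big)-\frac{12\kappa}\pi .
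\end{aligned}$$
The last expression exceeds $0.27$ at $\kappa=\frac45$ and increases from there. Thus $W-3/\hat c$ has positive derivative on $[\frac45,1)$. It starts negative and tends to $\pi/4$, so it has exactly one zero, which is simple. This zero is the unique independent transition.

In both phases $|\delta|$ diverges at $e_c$. This proves Theorem 1(a). ∎

### 3.2. Baxter–Wu model

**Parametrization.** Let $\theta=2\tanh^22\beta-1$, and define $z\in[0,1)$ and $v\in(-1,1)$ by
$$\theta^2=\frac{z^3(2+z)}{1+2z},\qquad \theta=zv,\qquad v^2=\frac{z(2+z)}{1+2z}.$$
The critical point is $z=0$, and $v>0$ in the ordered phase. Also $1-\theta^2=(1-z)(1+z)^3/(1+2z)$ and $C^2=2/(1+\theta)$.

The equation for $y$ in (2) can be written as $(3y^4+6y^2-1)/y^3=4(2-\theta^2)/\sqrt{1-\theta^2}$. Substitution shows that its root is $y^2=(1+z)/[(1-z)(1+2z)]$. Hence
$$f=\ln\cosh2\beta+\frac12\ln\frac{3(1+z)^2}{1+2z}.$$
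Using $d\theta/d\beta=2C(1-\theta^2)$ and $dz/d\beta=2Cv(1+2z)(1-z^2)/(3z)$, we obtain
$$f'=C\Big[1+\frac{v(2+z)}3\Big],\qquad f''=\frac{C^2(1-z)[P-6\theta(1+2z)]}{9z(1+2z)},\qquad f'''=-\frac{2C^3(1-z)^2(vU+9z^2V)}{27z^3(1+2z)},$$
where
$$\begin{aligned}
P&=4+5z-z^2+7z^3+3z^4,\qquad V=2+3z-2z^2-z^3\in[2,3],\\
U&=4+24z+48z^2+10z^3-61z^4-34z^5-9z^6.
\end{aligned}$$
By (3),
$$\delta=\frac{54(1+2z)^2(vU+9z^2V)}{C^3(1-z)[P-6\theta(1+2z)]^3}.\tag{7}$$

**The critical point.** We have $z=v^2-1+\sqrt{1-v^2+v^4}$, so $\beta$ and $e$ are analytic functions of $v$. Near $v=0$,
$$\beta-\beta_c=\frac{v^3}{4\sqrt2}+O(v^4),\qquad e-e_c=-\frac{2\sqrt2}3v+O(v^2).$$
Thus $v$ is an analytic function of $e$, and so is $s$, with
$$s'(e)=\beta_c-\frac{27}{128}(e-e_c)^3+O\big((e-e_c)^4\big).$$
The power is the one expected from the specific-heat exponent $2/3$ [5]. In particular $\delta$ has a simple zero at $e_c$.

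On each side of $e_c$, the variable $z$ is an analytic coordinate. For the rest of this subsection primes denote $z$-derivatives, and
$$\alpha=|v|,\qquad q=\sqrt{(2+z)(1+2z)},\qquad \omega=|\theta|(1+2z)=z^{3/2}q,\qquad D=P+6\omega.$$

**Lemma 1.** *On $(0,1)$ we have $\frac54D\le D'\le\frac52D$ and $D''\ge(6-4z)D$.*

*Proof.* Put $w=\omega/z$. The identities
$$w^2-9z^2=2z(1-z)^2,\qquad (1+11z)^2-16w^2=(1-z)(1-9z+32z^2)$$
give $3z\le w\le(1+11z)/4$. Next, $2z\omega'/\omega=3+z(5+4z)/q^2$ lies between $3$ and $\frac{13}4+z$. The upper bound is equivalent to $2z(1-2z)^2+(2-9z+14z^2)\ge0$. Therefore
$$4D'-5D\ge4P'-5P+6w(6-5z)\ge75z-z^2+13z^3-15z^4\ge0,$$
$$5D-2D'\ge10+29z-47z^2+11z^3+15z^4-6w(\tfrac{13}4-4z).$$
For $z\le\frac{13}{16}$ the last expression is at least $(41-149z+152z^2)/8>0$. For $z\ge\frac{13}{16}$ it is positive because $47-11z<39$.

Finally, $q''=-9/(4q^3)$ and $q'(1)=\frac32$. So $q'\ge\frac32$ and $q\ge\sqrt2+\frac32z$, and we also have $q\ge3\sqrt z$. It follows that
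$$\omega''\ge\frac{3\sqrt2}{4\sqrt z}+\frac{45}8\sqrt z-\frac1{12}>\frac{14}3.$$
Hence $D''\ge26+42z+36z^2$. Since $D\le P+\frac32z(1+11z)$, we get $D''-(6-4z)D\ge2+19z-31z^2+20z^3>0$. ∎

**Ordered phase.** We show that $\delta$ has no stationary point. Here $v=\alpha$ and $\theta(1+2z)=\omega$. We use the identities
$$(P-6\omega)D=(1-z)^2\Pi,\qquad \Pi=16+72z+145z^2+192z^3+154z^4+60z^5+9z^6,$$
$$U+9z^2V=(1-z)\Gamma,\qquad \Gamma=4+28z+94z^2+131z^3+52z^4+9z^5,$$
and $1-\alpha=(1-z^2)/[(1+2z)(1+\alpha)]$. They show that $f''>0$ and turn (7) into
$$\delta=\frac{54\sqrt z\,\Psi D^3}{C^3(1-z)^6\Pi^3},\qquad \Psi=(1+2z)q\Gamma+9z(1+z)(1+2z)V\,\frac{\sqrt z}{1+\alpha}.$$

The function $\Psi$ is positive and increasing. Indeed, $(1+\alpha)/\sqrt z$ decreases, and the derivative of $z(1+z)(1+2z)V$ is $2+18z+33z^2-4z^3-35z^4-12z^5>0$. The factor $1/C$ also increases with $z$. Comparing coefficients gives $\Pi'\le\frac92\Pi$. By Lemma 1,
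$$(\ln\delta)'\ge\frac1{2z}+\frac6{1-z}+\frac{15}4-\frac{27}2\ge\frac{13}2+2\sqrt3-\frac{39}4>0.$$

**Disordered phase.** Now $v=-\alpha$. With $x=|\theta|=z\alpha$, equation (7) becomes
$$\delta=-\frac{27}{\sqrt2}\,\frac{\sqrt{z(2+z)(1-z)}\,(1+z)^{9/2}}{(1+x)^{3/2}D^3}\,\Phi,\qquad \Phi=U-9Y,\qquad Y=\frac{z^2V}\alpha.\tag{8}$$
We prove that $\Phi$ has a single zero, which is simple, and that $(\ln|\delta|)''<0$ elsewhere.

Let $\eta=3z/(2q^2)$. Both $\eta$ and $z\eta'=2\eta(1-z^2)/q^2$ lie in $[0,\frac16]$. Since $zx'/x=\frac32-\eta$ and $(\ln x)''\ge-3/(2z^2)$, the function $x$ is convex. Thus
$$(\ln(1+x))''=\frac{x''+x^2(\ln x)''}{(1+x)^2}\ge-\frac{3\alpha^2}{2(1+z\alpha)^2}\ge-\frac3{2(1+z)^2}.$$
Lemma 1 gives $-3(\ln D)''\le\frac34+12z$. Inserting both bounds in (8), we find
$$(\ln|\delta|)''\le(\ln|\Phi|)''-m(z),\qquad m(z)=\frac1{2z^2}+\frac1{2(1-z)^2}+\frac9{4(1+z)^2}-\frac34-12z.\tag{9}$$

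To bound $\Phi''$, put $\zeta=z^2/\alpha$. Then $z\zeta'/\zeta=\frac32+\eta\in[\frac32,\frac53]$ and $z^2\zeta''/\zeta\in[\frac34,\frac43]$. Hence
$$\alpha Y''=\frac{z^2\zeta''}\zeta V+2\frac{z\zeta'}\zeta zV'+z^2V''\ge\frac32+11z-19z^2-17z^3.\tag{10}$$
For $z\le\frac12$ the right side is positive. Since $\alpha\le1$, we get
$$\Phi''\le M(z):=83-39z-561z^2-527z^3\qquad(z\le\tfrac12).$$
For $z\ge\frac12$ we have $9/\alpha<13$, and (10) gives
$$\Phi''\le U''+247(z^2-\tfrac14)+221(z^3-\tfrac18)\le U''(\tfrac12)<-158\qquad(z\ge\tfrac12).$$
As $M(\frac13)<0$, the function $\Phi$ is strictly concave on $[\frac13,1]$.

For $z\le\frac13$ we have $U\ge4+24z+39z^2$ and $9Y\le27z^{3/2}\le5z+37z^2$, so $\Phi\ge4+19z$. Also $\Phi(\frac45)>4$ and $\Phi(1)=-36$. Therefore $\Phi$ has exactly one zero $z_0$. It is simple and lies in $(\frac45,1)$. On the whole interval,
$$\Phi\le U-9z^2V\le4+(24z-17z^3)+(30z^2-43z^4)<21.$$

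It remains to verify that $(\ln|\Phi|)''<m$. For $z<z_0$ it suffices to show $\Phi''/\Phi<m$. Note that $m$ decreases on $(0,\frac12]$.

1. For $z\le\frac13$ we have $m\ge1/(2z^2)+1-12z>0$. Hence $z^2(m\Phi-M)\ge2+9.5z-79z^2+333z^4$. This is positive because $2+333z^4\ge51z^2$ and $9.5z\ge28.5z^2$.
2. On $[\frac13,\frac25]$, $\Phi''<0<m(\frac25)\le m$.
3. On $[\frac25,\frac12]$, $\Phi''/\Phi\le-\frac{56}{21}<-\frac74=m(\frac12)\le m$.
4. On $[\frac12,\frac45]$, $\Phi''/\Phi<-\frac{158}{21}<4-\frac34-\frac{48}5\le m$.
5. On $[\frac45,1)$ we have $m>0$, which settles the case $z<z_0$.

Finally, let $z>z_0$. For $z\ge\frac45$, the identity in (10) gives $Y''\le0$. Also $Y'=(z/\alpha)[(\frac32+\eta)V+zV']\ge-1$. Thus
$$\Phi''-10\Phi'\ge U''-10U'-90=-234-900z-1032z^2+1760z^3+1430z^4+540z^5.$$
This polynomial has one sign change and is positive at $z=\frac45$, so it stays positive. Since $\Phi'<0$ for $z>z_0$, we obtain $\Phi''/\Phi'\le10$.

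By concavity, $\rho:=\Phi'/\Phi\ge1/(z-z_0)$. Therefore $(\ln|\Phi|)''\le\rho(10-\rho)$. This is at most $0$ for $z\le0.9$, and at most $25<m$ for $z\ge0.9$.

By (9), every stationary point of $\delta$ is a nondegenerate maximum of $|\delta|$. This proves Theorem 1(b). ∎

### 3.3. Finite lattices

Below, $\mathcal J$ is a compact interval in $(0,\infty)\setminus\{\beta_c\}$. The letters $c,K$ denote positive constants that may change from line to line.

**Lemma 2.** *In both models there are numbers $A_L>0$ such that $Z_L(\beta)=A_Le^{Nf(\beta)}[1+O(e^{-cL})]$ uniformly on $\mathcal J$.*

*Proof.* For the Ising model, Kaufman's formula [11] writes $Z_L/2^{N-1}$ as a signed sum of four products
$$\prod_{\phi,\psi}\big[\cosh^22\beta-\sinh2\beta\,(\cos\phi+\cos\psi)\big]^{1/2}$$
over grids of spacing $2\pi/L$. One sign is negative for $\beta<\beta_c$, and none is for $\beta>\beta_c$. The logarithm of each factor is analytic and periodic in the angles, so its Riemann sums converge exponentially fast. The claim follows.

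For the BW model we pass to a percolation model. A connection with the $O(2)$ loop model is known [12], and we derive the form needed here. Call the three sublattices $\mathsf A,\mathsf B,\mathsf C$. Summing over one spin of $\mathsf A$ gives
$$2\cosh2\beta\,\big[1+4t^2\,\mathbf 1\{\text{its three }\mathsf B\text{-neighbours agree and its three }\mathsf C\text{-neighbours agree}\}\big].$$
Expanding the product over $\mathsf A$ and summing over the remaining spins, we get
$$Z_L=(2\cosh2\beta)^{N/3}\sum_{\xi\in\{0,1\}^{\mathsf A}}(4t^2)^{|\xi|}\,2^{k_{\mathsf B}(\xi)+k_{\mathsf C}(\xi)}.\tag{11}$$
Here $k_{\mathsf B}$ counts the components of $\mathsf B$ after the three neighbours of every open site ($\xi_i=1$) are joined, and $k_{\mathsf C}$ is defined likewise. If $\rho_L$ is the probability that a given site is open, then
$$N^{-1}(\ln Z_L)'=\tfrac23\tanh2\beta+\tfrac43C\rho_L.$$
It suffices to show that $\rho_L$ converges exponentially fast, uniformly on $\mathcal J$, and then to integrate in $\beta$.

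The conditional probability that a site is open increases with the rest of $\xi$, because opening it then merges fewer components. So the measure is monotonic. Let $\Lambda_n$ be the ball of radius $n$ in the triangular lattice $\mathsf A$. Let $\mu^0_\Lambda$ and $\mu^1_\Lambda$ be the measures with all sites outside $\Lambda$ closed and open, respectively. For $n=\lfloor L/20\rfloor$, every $\rho_{L'}$ with $L'\ge L$ lies between $\mu^0_{\Lambda_{2n}}(\xi_0=1)$ and $\mu^1_{\Lambda_{2n}}(\xi_0=1)$.

We next identify these two measures. Let $k_o$ and $k_c$ count open and closed clusters, and let $F_j$ count the faces of $\mathsf A$ with $j$ open corners. Up to constants independent of $\xi$,
$$k_{\mathsf B}+k_{\mathsf C}=2k_o+F_0,\qquad 6|\xi|=F_1+2F_2+3F_3,\qquad 6(k_o-k_c)=F_1-F_2,$$
the last by Euler's formula. The weight in (11) is therefore proportional to
$$2^{k_o+k_c}\,(1/\sqrt2)^{F_1+F_2}\,e^{2h|\xi|},\qquad h=\ln t.$$
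This is the spin representation of the loop $O(2)$ model with edge weight $1/\sqrt2$ and field $h$. Exchanging open and closed sites reverses $h$, so we may assume $h<0$. By [13, Theorem 7], the infinite-volume limit of $\mu^1_\Lambda$ then has exponentially decaying connection probabilities. In particular it has no infinite open cluster.

To obtain a finite-volume bound we follow Duminil-Copin, Raoufi and Tassion [14]. Let $\pi_n(h)=\mu^1_{\Lambda_{2n}}(0\leftrightarrow\partial\Lambda_n)$, where $\leftrightarrow$ denotes connection by open sites. Their Theorem 1.1 concerns a monotonic measure and an algorithm that decides an increasing event $\mathcal A$. It states that
$$\operatorname{Var}\mathbf 1_{\mathcal A}\le\sum_ir_i\operatorname{Cov}(\mathbf 1_{\mathcal A},\xi_i),$$
where $r_i$ is the probability that site $i$ is examined.

For $1\le k\le n$, decide the event $0\leftrightarrow\partial\Lambda_n$ by exploring, inside $\Lambda_n$, the open clusters that meet $\partial\Lambda_k$. A site is examined only if it lies on $\partial\Lambda_k$ or has a neighbour connected to it. By monotonicity, a connection from a site of $\Lambda_n$ to distance $j\le n$ has probability at most $\pi_{\lfloor j/2\rfloor}$. Summed over $k$, the probabilities $r_i$ are thus at most $1+24\sum_{j<n}\pi_j$. On compact ranges of $h$, both $\pi_0$ and $1-\pi_n$ are bounded below, so
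$$\frac{d\pi_n}{dh}\ge\frac{c\,n\,\pi_n}{\sum_{j<n}\pi_j}.$$
By [14, Lemma 3.1], this inequality yields a threshold below which $\pi_n$ decays exponentially and above which $\lim\pi_n>0$. Since $\lim\pi_n=0$ for all $h<0$, we obtain $\pi_n\le Ke^{-cn}$ there. The bound is uniform on $\mathcal J$ by monotonicity in $h$.

Finally, condition $\mu^1_{\Lambda_{2n}}$ on the open cluster of the exterior. The sites that are neither in nor adjacent to this cluster have closed boundary conditions, so their law is dominated by $\mu^0_{\Lambda_{2n}}$. Hence
$$0\le\mu^1_{\Lambda_{2n}}(\xi_0=1)-\mu^0_{\Lambda_{2n}}(\xi_0=1)\le\pi_n,$$
which completes the proof. ∎

*Proof of Theorem 2.* We may take $I$ to be an interval. Choose $\mathcal J$ to contain the corresponding inverse temperatures in its interior. By Fourier inversion,
$$g(E_n)=\frac2\pi\int_{-\pi/4}^{\pi/4}e^{(\beta+iu)E_n}Z_L(\beta+iu)\,du.\tag{12}$$
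We set $e=E_n/N$ and choose $\beta=s'(e)$.

*Small $u$.* Let $F=Z_Le^{-Nf}/A_L$, which is analytic in a fixed complex neighbourhood of $\mathcal J$. For real $\beta'$ we have $|Z_L(\beta'+iu)|\le Z_L(\beta')$ and $\operatorname{Re}f(\beta'+iu)\ge f(\beta')-Ku^2$. Hence $|F-1|\le3e^{K\varepsilon^2L}$ on the disc of radius $\varepsilon L^{-1/2}$ about $\beta$. On its real diameter, Lemma 2 gives $|F-1|\le Ke^{-cL}$.

For $|u|\le u_0:=\frac12\varepsilon L^{-1/2}$, the diameter has harmonic measure greater than $\frac13$ in the half-disc, seen from $\beta+iu$. If $\varepsilon$ is small, the two-constants theorem gives
$$F(\beta+iu)=1+O(e^{-cL})\qquad(|u|\le u_0).$$

*Large $u$.* We use block conditioning, as in [15]. Choose at least $cN$ blocks of $6\times6$ sites such that no interaction touches two blocks, and condition on all other spins. The blocks become independent.

Consider two fillings of a block, both all plus except for one central spin or two adjacent central spins. Their energies exceed that of the all-plus filling by 8 and 12 in the Ising model, and by 12 and 16 in the BW model. They therefore differ by exactly 4, and each has conditional probability bounded below. It follows that
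$$|Z_L(\beta+iu)|\le Z_L(\beta)e^{-cNu^2}\qquad(|u|\le\pi/4).$$
The range $|u|>u_0$ in (12) is thus exponentially small in $L$.

*Expansion.* We have shown that
$$g(E_n)=\frac2\pi A_Le^{Ns(e)}\Big[\int_{-u_0}^{u_0}e^{N[f(\beta+iu)-f(\beta)-iuf'(\beta)]}du+O(e^{-cL})\Big].$$
Since $f''>0$ and $Nu_0^2$ is of order $L$, Laplace's method applies to every order, uniformly on $I$. It gives smooth functions $\psi_j$, independent of $L$, such that
$$S_n=Ns(e)+\text{const}_L+\sum_{j=0}^{k-1}N^{-j}\psi_j(e)+O(N^{-k}).$$
Taking $k$ differences with step $4/N$ in $e$ proves the first formula in (4).

For the Bézier curve,
$$s_L^{(k)}(e)=\frac{N(N-1)\cdots(N-k+1)}{4^kN}\,\big\langle\Delta^kS_X\big\rangle,$$
where $X$ is binomial with parameters $N-k$ and $p$. The variable $E_X/N$ has mean $e+O(1/N)$ and variance $O(1/N)$. It leaves a small neighbourhood of $I$ with exponentially small probability, and $|\Delta^kS_X|\le2^kN$ always. The first formula in (4), applied on that neighbourhood, now gives the second.

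In particular, $\delta_L$ and its first two derivatives converge at rate $L^{-2}$. In the Ising model all stationary points of $\delta$ are nondegenerate. Each persists uniquely, with the same type and a shift of order $L^{-2}$, and no others appear. This proves (a).

In the BW model, every point of $I$ satisfies $\delta'\ne0$ or $\delta\delta''<0$. By compactness the same holds for $\delta_L$ when $L$ is large, which excludes third-order transitions. Also $s_L''\to s''<0$ uniformly on $I$. This proves (b). ∎

## 4. Conclusion

We have determined all third-order transitions of the infinite Ising and spin-1/2 BW models and connected them to the exact finite-size densities of states. The Ising model has exactly two, and their finite-size positions converge at rate $L^{-2}$. The BW model has a continuous phase transition but no third-order transition of either type. Third-order transitions that remain distinct from the critical point are therefore not universal.

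Apart from the two ends of the energy range, BW signals and backbending are confined to a window that shrinks to $e_c$. This agrees with the data of [6], where the spin-1/2 signals at $L=90$ lie within $0.01$ of the critical temperature. It also shows that the backbending region, which produces the apparent latent heat, disappears in the limit.

The contrast between the models has a heuristic explanation. If the specific heat diverges with exponent $a$, then (3) suggests $|\delta|\sim|\beta-\beta_c|^{2a-1}$. For $a<\frac12$ this diverges and favours a minimum of $|\delta|$ nearby, whereas for the BW value $a=\frac23$ it vanishes. We have not proved a general criterion of this kind. The shape of $\delta_L$ inside the shrinking window, transitions of order four and higher, and the spin-1 model are not settled here.
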